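\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof that Integer Linear Sketches for $\ell_0$ Estimation\\ Are Not Adversarially Robust}
\author{Claude}
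\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear sketch with few rows can estimate the number of distinct elements in a turnstile stream, provided that the stream does not depend on the sketch. Gribelyuk, Lin, Woodruff, Yu, and Zhou (FOCS 2024) proved that this proviso is essential. Against any sketching matrix $\bA\in\Z^{r\times n}$ with $r\ll n$ and polynomially bounded entries, an adversary making $\tOh(r^8)$ adaptive queries can find a distribution on which the estimator fails with constant probability. Their proof combines a decomposition of the matrix, moment matching, Fourier analysis, and interactive fingerprinting codes. In this work, we prove their theorem in about a page. The attack is a repeated binary search. Its analysis uses only the pigeonhole principle, Hoeffding's inequality, and the fact that the uniform distribution on a long interval barely changes when shifted by one. The attack makes $\tOh(r^3)$ queries, applies to every constant gap, and forces failure probability $\frac12-\eps$ for any constant $\eps>0$.
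\end{abstract}

\section{Introduction}
In a turnstile stream, a vector $\bx\in\Z^n$ is modified by increments and decrements to its coordinates, and an algorithm with little memory must report a statistic of $\bx$. A basic example is the number of distinct elements, $\|\bx\|_0=|\{i:x_i\neq0\}|$. The standard approach is to draw a random matrix $\bA$ with $r\ll n$ rows and store only the linear sketch $\bA\bx$. When the stream is independent of $\bA$, polylogarithmic space suffices for a constant-factor estimate of $\|\bx\|_0$~\cite{KNW10}.

\paragraph{The adversarially robust streaming model.}
In the adversarial model~\cite{BJWY22}, each update may be chosen after seeing the earlier answers, which can leak information about $\bA$. Combining independent sketches through differential privacy protects a number of queries that is roughly quadratic in the number of sketches~\cite{HKM20}. In the other direction, Hardt and Woodruff~\cite{HW13} showed that $\poly(r)$ real-valued queries defeat every linear sketch for the $\ell_2$ norm. Their attack has since been lifted to integer sketches using lattice theory~\cite{GLW25}, and over the reals a nearly quadratic attack is now known~\cite{CS26}.

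\paragraph{Attacks on $\ell_0$ sketches.}
The first attack on general integer sketches for $\ell_0$ is due to Gribelyuk, Lin, Woodruff, Yu, and Zhou~\cite{GLW24}; see also the exposition in~\cite[Section~5.5]{WZ26}. It makes $\tOh(r^8)$ queries, and its proof has four parts. An information-theoretic argument splits $\bA$ into a sparse part and a dense part. A polynomial construction gives input distributions with many matching moments. A Fourier estimate shows that the dense part cannot tell these distributions apart. Finally, the interactive fingerprinting code of Steinke and Ullman~\cite{SU15} is adapted to locate the sparse part. The same paper gives a separate and much easier attack over finite fields, which is our starting point.

Cohen, Nelson, Sarl\'os, Singhal, and Stemmer~\cite{CNS24}, building on~\cite{AC24}, developed a general framework with two parts. A structural theorem shows that the sketch has a small \emph{determining pool} of coordinates, and a scoring attack that generalizes fingerprinting codes defeats any sketch with such a pool. This gave $\tOh(r^2)$ queries over the reals and finite fields, with the integer case left as a conjecture. A later revision extends the pool-based attack to the integers, with polynomially bounded queries and a query count quadratic in the pool size.\footnote{Our description of the proofs in~\cite{CNS24} follows the earlier version. For the revision we rely only on its abstract, so its treatment of integer matrices may share ingredients with Lemmas~\ref{lem:hide} and~\ref{lem:count}.}

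Both approaches first identify a small set of coordinates that matter to the sketch, and then analyze a correlation attack against that set. This suggests the following question:
\begin{quote}
\emph{Can integer sketches for $\ell_0$ be broken with neither a structural theorem for the matrix nor a fingerprinting argument?}
\end{quote}

\subsection{Our Results}
We show that they can. We work with the promise problem and the class of algorithms studied in~\cite{GLW24}.

\begin{definition}[$\ell_0$ gap norm problem]
Let $0<\alpha<\beta\le1$. In the $(\alpha,\beta)$-$\ell_0$ gap norm problem, an algorithm answers $0$ or $1$ on an input $\bx\in\Z^n$. It \emph{fails} if it answers $1$ when $\|\bx\|_0\le\alpha n$, or answers $0$ when $\|\bx\|_0\ge\beta n$.
\end{definition}

\begin{definition}[Linear streaming algorithm]
A linear streaming algorithm $\calA$ consists of a sketching matrix $\bA\in\Z^{r\times n}$ and an arbitrary estimator $f$, both hidden from the adversary. Its answer to a query $\bx\in\Z^n$ is $f(\bA,\bA\bx)\in\{0,1\}$. We also allow $f$ to toss fresh coins on each query.
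\end{definition}

Our attack succeeds against every fixed pair $(\bA,f)$, and hence also when the pair is drawn at random before the interaction.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Fix constants $0<\alpha<\beta\le1$, and let $\calA$ be a linear streaming algorithm whose matrix has $r\ll n$ rows and polynomially bounded entries. There is an adversary that makes $\tOh(r^3)$ adaptive queries, runs in $\poly(r)$ time, and with probability $0.99$ outputs a distribution on which $\calA$ fails the $(\alpha,\beta)$-$\ell_0$ gap norm problem with probability at least $0.49$.
\end{theorem}

This contains the main theorem of~\cite{GLW24} (Theorem~4.1 there), which concerns one particular pair of constant thresholds. The informal statement follows two conventions of that paper.
\begin{itemize}
\item The entries of $\bA$ are bounded by $\poly(n)$, as in~\cite[Lemma~5.4]{GLW24}. Some bound is needed, because the single row $(1,B,B^2,\ldots)$ determines every $\bx$ with $\|\bx\|_\infty<B/2$.
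\item The bounds are expressed in terms of $r$ alone by passing to $n=\poly(r)$. Before that step, the attack in~\cite{GLW24} makes $\Oh(r^8\log^7n)$ queries, and ours makes $\tOh((r\log n)^3)$. Theorem~\ref{thm:main} treats general $n$ directly.
\end{itemize}

Our contribution is the short proof, and we do not claim a record for the number of queries. The attack of~\cite{CNS24} is quadratic, and it also handles estimators that change between queries, which the theorem of~\cite{GLW24} does not require.

\subsection{Technical Overview}
For this overview, suppose that $n$ is a large constant times $r\log n$. The general case is handled by grouping the coordinates into this many blocks.

\paragraph{A hybrid search.}
The adversary keeps a small set $T$ of coordinates and fills them with independent uniform integers from $\{1,\ldots,M\}$. The resulting vector is sparse. It then adds $1$ to coordinates $1,2,\ldots,n$ in turn, ending at a vector with full support. If the algorithm answers $1$ about equally often at the two ends, then it is already failing and the adversary stops. Otherwise, some step $j$ raises the probability of answering $1$ by $\Omega(1/n)$. The adversary finds such a step by sampling, puts $j$ in $T$, and starts again. The only issue is to show that $T$ stays small.

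\paragraph{Signed sums.}
Over a finite field, uniform noise on $T$ hides every column in the span of the columns in $T$, so each round increases the rank. Over $\Z$, bounded noise need not hide such a column, since its coefficients may be fractional or exponentially large. We therefore allow only the coefficients $-1$, $0$, and $1$. If column $j$ is a combination of the columns in $T$ with these coefficients, then adding $1$ to $x_j$ has the same effect on the sketch as moving each noise value by at most $1$. For large $M$ this is nearly undetectable, so the search does not return $j$.

It follows that the columns in $T$ have $2^{|T|}$ distinct subset sums. Each subset sum is a vector of $r$ polynomially bounded integers, so $|T|=\Oh(r\log n)$. At no point do we have to say in advance which coordinates matter, or prove that the other coordinates are jointly uninformative.

\paragraph{Origins of the ingredients.}
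Growing a set of independent columns by a hybrid search is the finite-field attack of~\cite[Section~6]{GLW24}. Keeping the discovered coordinates in every later query is also the role of the \emph{mask} in~\cite{AC24,CNS24}, and entries of very different magnitudes appear in the real-valued attack of~\cite{CNS24}. Sets with distinct subset sums are called \emph{dissociated} in additive combinatorics, and the counting bound on their size is classical~\cite{Erd56,TV06}. Hiding a small shift under wide uniform noise is known in cryptography as \emph{smudging}~\cite{AJL12}. Our observation is that these last two facts carry the hybrid search over to the integers.

\section{Preliminaries}
We write $[n]=\{1,\ldots,n\}$, and $\tOh(g)$ hides factors polylogarithmic in $g$. A \emph{signed sum} of vectors $(\ba_i)_{i\in T}$ is a vector $\sum_{i\in T}z_i\ba_i$ with $\bz\in\{-1,0,1\}^T$. For $T=\emptyset$, the only signed sum is the zero vector.

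We use two elementary properties of total variation distance. It does not increase when the same randomized map is applied to both variables, and the distance between the uniform distributions on finite sets $Q$ and $Q'$ of equal size is $|Q'\setminus Q|/|Q|$. The only other result we need is the following.

\begin{theorem}[Hoeffding's inequality~\cite{Hoe63}]\label{thm:hoeffding}
If $q$ is the average of $N$ independent $\{0,1\}$-valued random variables with mean $p$, then $\Pr[|q-p|>\gamma]\le2e^{-2N\gamma^2}$ for every $\gamma>0$.
\end{theorem}

\section{Attack Against Linear Sketches}
This section contains the whole proof of the following theorem.

\begin{theorem}\label{thm:main}
Fix constants $0<\alpha<\beta\le1$ and $\eps,\delta\in(0,\frac12)$. Let $r,n,W$ be positive integers, let
\[
k=\lceil r\log_2(2nW+1)\rceil,
\]
and suppose that $n\ge2k/\alpha$. There is a randomized adversary, given $r$, $n$, and $W$, with the following guarantee. Let $\calA$ be any linear streaming algorithm whose matrix $\bA\in\Z^{r\times n}$ has entries in $[-W,W]$. With probability at least $1-\delta$, the adversary outputs a distribution $D$ on $\Z^n$ such that $\calA$ fails the $(\alpha,\beta)$-$\ell_0$ gap norm problem on $\bx\sim D$ with probability at least $\frac12-\eps$.

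The adversary makes $\Oh(k^3\log^2k)$ adaptive queries, whose entries are nonnegative integers of size $\Oh(k^2)$. It runs in $\poly(k)$ time if each query is specified by its values on $\Oh(k)$ fixed intervals, and in $n\cdot\poly(k)$ time if the queries are written out in full.
\end{theorem}

For $W=\poly(n)$ we have $k=\Oh(r\log n)$. If also $n=\poly(r)$, this gives $\tOh(r^3)$ queries and $\poly(r)$ time. At most $n$ updates turn each query into the next, so the attack is a turnstile stream of length $\poly(n)$.

\subsection{Construction}
We set
\[
m=\left\lceil\frac{2k}{\alpha}\right\rceil,\qquad
\gamma=\frac{\eps}{2m},\qquad
M=\left\lceil\frac{k}{\gamma}\right\rceil,\qquad
N=\left\lceil\frac{\ln(2m/\delta)}{\gamma^2}\right\rceil.
\]
Since $m\le n$, we can partition $[n]$ into $m$ intervals, called \emph{blocks}, each of size at most $\lceil n/m\rceil\le2n/m$. Let $\bu_j\in\{0,1\}^n$ be the indicator vector of the $j$-th block. In the analysis, we write $\ba_j=\bA\bu_j$ for its sketch.

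For $T\subseteq[m]$ and $j\in\{0,\ldots,m\}$, let $D_{T,j}$ be the distribution of
\[
\bx=(\bu_1+\cdots+\bu_j)+\sum_{i\in T}y_i\bu_i,
\qquad\text{where $\by$ is uniform on $[M]^T$.}
\]
Let $p_{T,j}$ be the probability that $\calA$ answers $1$ on $\bx\sim D_{T,j}$. The attack appears in Figure~\ref{fig:attack}. Its binary search needs no monotonicity: it repeatedly halves an interval whose right endpoint is high and whose left endpoint is not.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\smallskip
Start with $T=\emptyset$, and run the following for at most $k+1$ rounds.
\begin{enumerate}
\item For $j\in\{0,\ldots,m\}$, let $q_j$ denote the average answer of $\calA$ on $N$ fresh independent queries from $D_{T,j}$. Make these queries only when $q_j$ is first needed in this round. Call $j$ \emph{high} if $q_j>q_0+3\gamma j$.
\item If $m$ is not high, output the mixture $D=\frac12D_{T,0}+\frac12D_{T,m}$ and halt.
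\item Otherwise, $m$ is high and $0$ is not. Use binary search to find $j\in[m]$ such that $j$ is high and $j-1$ is not. Add $j$ to $T$.
\end{enumerate}
\smallskip
\end{minipage}}
\caption{The attack}
\label{fig:attack}
\end{figure}

\subsection{Soundness}
We first show that no estimator can react noticeably to a block whose sketch is a signed sum of those already found.

\begin{lemma}\label{lem:hide}
Let $T\subseteq[m]$ and $j\in[m]$. If $\ba_j$ is a signed sum of $(\ba_i)_{i\in T}$, then $|p_{T,j}-p_{T,j-1}|\le|T|/M$.
\end{lemma}
\begin{proof}
Write $\ba_j=\sum_{i\in T}z_i\ba_i$ with $\bz\in\{-1,0,1\}^T$, and let $\bc=\ba_1+\cdots+\ba_{j-1}$. The sketches under $D_{T,j-1}$ and $D_{T,j}$ are, respectively,
\[
\bc+\sum_{i\in T}y_i\ba_i
\qquad\text{and}\qquad
\bc+\sum_{i\in T}(y_i+z_i)\ba_i.
\]
The two answers are thus obtained by applying the same randomized map to $\by$ and to $\by+\bz$. These vectors are uniform on sets of equal size, so their total variation distance is $\Pr[\by+\bz\notin[M]^T]$. This is at most $|T|/M$, because each $y_i+z_i$ falls outside $[M]$ with probability at most $1/M$.
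\end{proof}

\subsection{Bounding the Number of Rounds}
Next, we show that a sequence of blocks that avoids signed sums must be short.

\begin{lemma}\label{lem:count}
Let $j_1,\ldots,j_t\in[m]$, and suppose that no $\ba_{j_s}$ is a signed sum of $\ba_{j_1},\ldots,\ba_{j_{s-1}}$. Then $t\le k$.
\end{lemma}
\begin{proof}
Suppose that two different subsets $S\subseteq[t]$ gave the same sum $\sum_{s\in S}\ba_{j_s}$. Cancel their common terms, and solve for the remaining term with the largest $s$. This expresses $\ba_{j_s}$ as a signed sum of its predecessors, a contradiction. Hence the $2^t$ subset sums are distinct. In particular the indices $j_s$ are distinct, so each subset sum equals $\bA\bx$ for some $\bx\in\{0,1\}^n$ and lies in $\{-nW,\ldots,nW\}^r$. Therefore $2^t\le(2nW+1)^r\le2^k$.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The attack computes at most $(k+1)(m+1)\le2m^2$ estimates. Conditioned on the interaction before its queries, an estimate $q_j$ is the average of $N$ independent bits with mean $p_{T,j}$. By Theorem~\ref{thm:hoeffding}, its error exceeds $\gamma$ with probability at most $2e^{-2N\gamma^2}\le\delta/(2m^2)$. So with probability at least $1-\delta$, every computed estimate has error at most $\gamma$. Assume that this event occurs.

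\emph{The attack outputs a distribution.} Every round begins with $|T|\le k$. If the round adds $j$ to $T$, then $j$ is high and $j-1$ is not, so $q_j-q_{j-1}>3\gamma$. Hence, for the set $T$ at the start of the round,
\[
p_{T,j}-p_{T,j-1}>\gamma\ge\frac{|T|}{M}.
\]
By Lemma~\ref{lem:hide}, $\ba_j$ is not a signed sum of $(\ba_i)_{i\in T}$. By Lemma~\ref{lem:count}, at most $k$ rounds can add an index, so one of the $k+1$ rounds halts in Step~2.

\emph{The algorithm fails on this distribution.} In the halting round, $m$ is not high, so
\[
p_{T,m}-p_{T,0}\le3\gamma m+2\gamma\le4\gamma m=2\eps.
\]
Every sample from $D_{T,0}$ is supported on at most $k$ blocks, and so has $\|\bx\|_0\le2kn/m\le\alpha n$. Every sample from $D_{T,m}$ has only positive entries, and so has $\|\bx\|_0=n\ge\beta n$. Thus $\calA$ fails on $D$ with probability
\[
\tfrac12\,p_{T,0}+\tfrac12\,(1-p_{T,m})\ge\tfrac12-\eps.
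\]

\emph{Complexity.} In any execution, each round computes $\Oh(\log m)$ estimates. The number of queries is therefore $\Oh(kN\log m)=\Oh(k^3\log^2k)$. Each query is constant on each of the $m=\Oh(k)$ blocks, with values between $0$ and $M+1=\Oh(k^2)$, and $D$ is specified by $T$. The running times follow.
\end{proof}

\begin{remark}
When $n$ is far larger than $r$ and $W$, a small change makes the number of queries independent of $n$. Take $k=\lceil2r\log_2(6rW)\rceil$ and $M=\lceil n^2/\gamma\rceil$, and draw an independent noise value for every coordinate of the blocks in $T$. If each column of $\bA$ in block $j$ is a signed sum of the columns in those blocks, then $\ba_j=\bA\bz$ for an integer vector $\bz$ supported on those blocks with $\|\bz\|_1\le n^2$. The proof of Lemma~\ref{lem:hide} then gives $|p_{T,j}-p_{T,j-1}|\le\|\bz\|_1/M\le\gamma$. So each added block contains a column that is not a signed sum of the columns in the blocks added earlier. Choose one such column from each of $t$ added blocks. The proof of Lemma~\ref{lem:count} gives $2^t\le(2tW+1)^r$, which implies $t\le k$. The rest of the correctness proof is unchanged. This variant makes $\Oh(k^3\log^2k)$ queries, with entries bounded by $\poly(n)$.
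\end{remark}

\end{document}
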